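\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Prescribing the Denominators of Traces for Hyperbolic Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every prime, and indeed every positive integer, divides the denominator of a trace in the holonomy group of some hyperbolic knot in $S^3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Actions on trees link the arithmetic of a hyperbolic 3-manifold to its topology. Culler and Shalen obtain such actions from ideal points of the character variety \cite{CS}, and Bass's theorem obtains them from traces which are not algebraic integers (\cite{Bass}, \cite{MR}). In particular, a hyperbolic knot with a non-integral trace has a closed essential surface in its complement. Knots with this property are hard to construct, because a knot has only one cusp and the usual ways of gluing rigid pieces together produce links. Reid and Rouse found the first infinite family \cite{RR}. Their knots arise from cyclic branched covers of one two-component link, and their traces are non-integral at the prime $2$.

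This leaves open the problem of which primes can occur for knots. As far as we know, no earlier construction reaches infinitely many primes. We show that there is no restriction, even on several primes at once.

\begin{thmi}\label{thm:1}
For every positive integer $d$ there are infinitely many hyperbolic alternating knots in $S^3$ whose holonomy group has a trace with denominator divisible by $d$. In particular, for every finite set of primes there are infinitely many hyperbolic knots with traces that are non-integral at each prime of the set.
\end{thmi}

The method comes from Landes's study of the Whitehead link \cite{Landes}. She fixes one trace, observes that this cuts the character surface into conics, and studies the resulting conic bundle and its singular fibers. Petersen and Tran carried this description over to the double twist links \cite{PT}. We apply it to the sphere surrounding a twist region of a pretzel knot. Each twist region gives a multisection of one fixed conic bundle, and placing twist regions side by side multiplies them in the group law of the conics. This law has a pole along one singular fiber. A prime can appear in a denominator when the holonomy is congruent, modulo that prime, to a point of this fiber.

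It is not hard to find \emph{some} parabolic representation which is $p$-adically close to the singular fiber. The difficulty is to know that it is Galois conjugate to the holonomy. Such irreducibility statements were proved for twist knots by Hoste and Shanahan \cite{HS}, and Garoufalidis and Jeon studied the degrees of trace fields of general Dehn fillings assuming Lehmer's conjecture \cite{GJ}. Our knots have exactly one twist region of even length. This makes the relevant curve differ from its complex conjugate, and an unconditional argument of Ljunggren and Schinzel then applies.

The same conic bundle can be used to exclude primes. Write $\D(K)$ for the set of primes dividing the denominator of some trace of $K$.

\begin{thmi}\label{thm:2}
Let $N$ be a sufficiently large even integer, and consider the mutant pretzel knots
\[
K_N=P(3,3,9,-6,1,\dots,1),\qquad K'_N=P(3,9,3,-6,1,\dots,1),
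\]
each with $N$ entries equal to $1$. Both are hyperbolic. A prime $p\notin\{2,3,37,59\}$ lies in $\D(K_N)$ if and only if $p$ divides $6N-11$, whereas $\D(K'_N)\subset\{2,3\}$.
\end{thmi}

It follows that, away from these four primes, $\D(K)$ can be any finite set. It also follows that mutation of a knot can change integrality at any other prime. Chesebro and DeBlois showed that mutation can change integrality for links \cite{CD}. We do not determine the behavior of $K_N$ at the four exceptional primes, and our lower bounds on $N$ are not explicit.

Section \ref{sec:prelim} fixes notation for traces and parabolic elements, and Section \ref{sec:ag} collects the algebraic geometry. Theorem \ref{thm:1} is proved in Section \ref{sec:knots} and Theorem \ref{thm:2} in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

A general reference for this section is \cite{MR}.

\subsection{Traces and denominators}

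Let $K$ be a hyperbolic knot. Its holonomy lifts to $SL_2(\C)$, and we always use the lift $\rho$ in which meridians have trace $2$. The traces of $\rho$ are algebraic numbers. The \emph{denominator} of an algebraic number $t$ is the least positive integer $m$ for which $mt$ is an algebraic integer.

Let $\C_p$ be the completed algebraic closure of $\Q_p$, with $|p|=1/p$. Congruences in $\C_p$ are taken modulo the maximal ideal of its ring of integers. A prime $p$ divides the denominator of $t$ exactly when $|\iota(t)|>1$ for some embedding $\iota:\overline{\Q}\to\C_p$. If $|\iota(t)|\ge p^a$, then $p^a$ divides the denominator.

We use two standard facts about $\C_p$. First, a root of unity $\zeta\neq1$ satisfies $|\zeta-1|\ge|p|^{1/(p-1)}$. Second, Rouch\'e's theorem holds: if power series $f$ and $g$ converge on a closed disc and $\sup|f-g|<\sup|g|$ there, then they have the same number of zeros in the disc.

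\subsection{Parabolic elements}

We describe parabolic elements by vectors, as in the work of Jo and Kim \cite{JK}. For $v,w\in\C^2$ put $\pair vw=\det(v,w)$, and define
\[
P_v(w)=w+\pair wv\,v .
\]
Every element of $SL_2(\C)$ with trace $2$, other than $I$, equals $P_v$ for a nonzero vector $v$ which is unique up to sign. We have
\[
P_v^{-1}=P_{iv},\qquad gP_vg^{-1}=P_{gv},\qquad \tr(P_vP_w)=2-\pair vw^2 .
\]
Expanding a product shows that the trace of any word in $P_{v_1}^{\pm1},\dots,P_{v_m}^{\pm1}$ is a polynomial with integer coefficients in the numbers $\pair{v_j}{v_l}$.

Define polynomials $U_n(r)$, for $n\in\Z$, by $U_0=0$, $U_1=1$ and $U_{n+1}=rU_n-U_{n-1}$. Then $U_n(2\cos\theta)=\sin n\theta/\sin\theta$ and $U_{n+1}U_{n-1}+1=U_n^2$. The polynomial $U_n$ is even for odd $n$ and odd for even $n$.

\section{Algebraic geometry}\label{sec:ag}

\subsection{Conic bundles}\label{sec:conic}

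For $\alpha\in\C$ let
\[
J=\begin{pmatrix}0&1\\-1&\alpha\end{pmatrix},\qquad\text{so that}\qquad J^2=\alpha J-I .
\]
The matrices $G=sI+tJ$ of determinant $1$ form a commutative group, namely the conic $s^2+\alpha st+t^2=1$. Suppose that $\pair AB=\alpha\ne0$ and $(A',B')=(A,B)G$. Then $\pair{A'}{B'}=\alpha$, and the pairings of $A,B$ with $A',B'$ are, up to sign, the entries of $\alpha G$. In particular $\beta=\pair{A'}{B}=\alpha s$ and $\gamma=\pair{A'}{A}=\alpha t$ satisfy
\[
\beta^2+\alpha\beta\gamma+\gamma^2=\alpha^2 .
\]
This surface, a form of the Markoff cubic, is a conic bundle over the $\alpha$-line. Its fiber over $\alpha=0$ is a pair of intersecting lines. In these coordinates the group law reads
\[
(\beta,\gamma)\cdot(\beta',\gamma')=\Big(\frac{\beta\beta'-\gamma\gamma'}{\alpha},\ \frac{\beta\gamma'+\beta'\gamma+\alpha\gamma\gamma'}{\alpha}\Big),
\]
so it has a pole along that fiber.

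For computations we pass to the double cover $\alpha=\lambda+\lambda^{-1}$ of the base. There the eigenvalue $s+t\lambda$ of $G$ is a multiplicative coordinate on each smooth fiber.

\subsection{Fiber products}

\begin{lem}\label{lem:product}
Let $X_1,\dots,X_m$ be smooth irreducible curves with finite maps to $\C$ whose sets of critical values are pairwise disjoint. Then their fiber product over $\C$ is smooth and irreducible.
\end{lem}

\begin{proof}
Over any point at most one of the maps is ramified, which gives smoothness. The monodromy is generated by loops around single critical values. The loops around the critical values of $X_j$ generate a group which is transitive on the fiber of $X_j$ and trivial on the fibers of the other curves. So the monodromy is transitive on the product of the fibers.
\end{proof}

\subsection{Lacunary polynomials}

For a Laurent polynomial $F$, let $F^*$ be obtained by conjugating the coefficients and inverting all the variables. The argument below is due to Ljunggren \cite{Lj} and Schinzel \cite{Sch}. We include it in the form that we need, over $\Z[i]$.

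\begin{prop}\label{prop:lacunary}
Let $F\in\Z[i][x^{\pm1},y^{\pm1}]$. Suppose that $F(x,x^jy^d)$ is irreducible over $\Q(i)$ for all $j\in\Z$ and $d\ge1$, and that $F^*$ is not a unit multiple of $F$ in $\C[x^{\pm1},y^{\pm1}]$. Then for all large $N$, the roots in $\C^*$ of $f_N(x)=F(x,x^{-N})$ which are not roots of unity are all conjugate over $\Q(i)$.
\end{prop}

\begin{proof}
The polynomials $F$ and $F^*$ have finitely many common zeros in $(\C^*)^2$. A point $(x_0,y_0)$ with $x_0$ not a root of unity satisfies $y_0=x_0^{-N}$ for at most one $N$. Hence, for large $N$, every common root of $f_N$ and $f_N^*$ is a root of unity.

Suppose the conclusion fails for infinitely many $N$. By Gauss's lemma we can write $f_N=gh$ in $\Z[i][x^{\pm1}]$ for these $N$, where each of $g$ and $h$ has a root which is not a root of unity. Put $w=gh^*$. Then $ww^*=f_Nf_N^*$. Comparing constant terms shows that the sum of the squared absolute values of the coefficients of $w$ is bounded independently of $N$. After passing to an infinite set of $N$, we therefore have
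\[
w=\sum_{l=1}^s c_l\,x^{e_l(N)}
\]
with $s$ and the $c_l$ fixed.

Choose a nonprincipal ultrafilter on this set of $N$. Let $H\subset\Z^{s+2}$ be the subgroup of vectors orthogonal to $(1,-N,e_1(N),\dots,e_s(N))$ for almost all $N$. The group $\Lambda=\Z^{s+2}/H$ is free abelian. We write it multiplicatively and denote the images of the standard generators by $x,y,x_1,\dots,x_s$. For almost all $N$ there is a homomorphism $\pi_N:\Lambda\to\Z$ sending these generators to $1,-N,e_1(N),\dots,e_s(N)$. Given a finite subset of $\Lambda$, almost all $\pi_N$ are injective on it. Hence $W=\sum c_lx_l$ satisfies
\[
WW^*=F(x,y)\,F^*(x,y)\qquad\text{in }\Q(i)[\Lambda].
\]

The elements $x$ and $y$ are independent in $\Lambda$, and $x$ is primitive because $\pi_N(x)=1$. So $\Lambda$ has a basis $x,z,\dots$ with $y=x^jz^d$ and $d\geq 1$. By hypothesis $F$ and $F^*$ are then irreducible in the unique factorization domain $\Q(i)[\Lambda]$. It follows that $W$ is a unit multiple of $F$ or of $F^*$.

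Applying $\pi_N$, we find that $gh^*$ is a unit multiple of $gh$ or of $g^*h^*$. In the first case $h$ divides $f_N^*$, and in the second case $g$ does. Both cases contradict the first paragraph.
\end{proof}

\section{The pretzel knots}\label{sec:knots}

The pretzel link $P(n_1,\dots,n_m)$ consists of vertical twist regions with $n_1,\dots,n_m$ half twists, placed side by side in a ring. It is a knot when exactly one $n_j$ is even, and it is alternating when all the $n_j$ are positive.

Consider a region with $n\ne0$ half twists. Orient both strands downward, and let $x_0,x_1$ be the Wirtinger elements of the top left and top right arcs. Define $x_j$ for all $j\in\Z$ by $x_jx_{j+1}=x_0x_1$. Our sign convention for $n$ is that the bottom left and bottom right arcs carry $x_n$ and $x_{n+1}$. Now orient the four outer arcs from left to right. The upper and lower arcs carry
\[
(a,b)=(x_0,x_n^{-1})\ \text{ on the left},\qquad (a',b')=(x_1^{-1},x_{n+1})\ \text{ on the right}.
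\]
The right pair of each region is the left pair of the next, and $ba=b'a'$.

\begin{prop}\label{prop:twist}
Let $\rho$ send meridians to parabolic elements of trace $2$, and write $\rho(a)=P_A$, $\rho(b)=P_B$. Suppose that $\alpha=\pair AB\neq0$. If $n$ is even, we allow $B$ to be replaced by $-B$. Then there is a number $r$ with
\[
r^2=2-\tr\rho(x_0x_1),\qquad \alpha=irU_n(r),
\]
such that $\rho(a')=P_{A'}$ and $\rho(b')=P_{B'}$, where
\[
(A',B')=(A,B)\,G_n,\qquad G_n=\frac{J-iU_{n-1}(r)I}{U_n(r)} .
\]
The matrix $G_n$ has determinant $1$, and $G_1=J$. Each arc of the region has a vector which is a $\Z[i,r]$-linear combination of $A$ and $A'$.
\end{prop}

\begin{proof}
Put $v_0=A$, choose $v_1$ with $\rho(x_1)=P_{v_1}$, and let $r=\pair{v_0}{v_1}$. Define $v_j=U_jv_1-U_{j-1}v_0$. Then $\pair{v_{j-1}}{v_j}=r$ and
\[
P_{v_j}^{-1}v_{j-1}=v_{j-1}-rv_j=-v_{j+1}.
\]
Since $x_{j+1}=x_j^{-1}x_{j-1}x_j$, we get $\rho(x_j)=P_{v_j}$ for all $j$. Thus $B=\pm iv_n$. When $n$ is odd, changing the sign of $v_1$ changes the sign of $v_n$. So for either parity we may assume $B=iv_n$, which gives $\alpha=irU_n$.

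Take $A'=-iv_1$ and $B'=-v_{n+1}$. From the definition of $v_n$ and the identity $U_nv_{n+1}=U_{n+1}v_n-v_0$ we obtain
\[
U_nA'=-iU_{n-1}A-B,\qquad U_nB'=A+iU_{n+1}B .
\]
These are the columns of $U_nG_n$, because $\alpha-iU_{n-1}=iU_{n+1}$. Finally, $\det G_n=(U_{n-1}U_{n+1}+1)/U_n^2=1$.
\end{proof}

So each twist region gives a multisection, parametrized by $r$, of the conic bundle of \S\ref{sec:conic}. The eigenvalues of $G_n$ are
\begin{equation}\label{eq:sigma}
\sigma_n=\frac{\lambda-iU_{n-1}(r)}{U_n(r)},\qquad \sigma_n^{-1}=\frac{\lambda^{-1}-iU_{n-1}(r)}{U_n(r)} .
\end{equation}

Fix $e\in\{6,-6\}$ and $k\ge1$. For even $N\geq 0$ consider the knot
\[
K(k,N)=P(\underbrace{3,\dots,3}_{k+1},\underbrace{9,\dots,9}_{k},e,\underbrace{1,\dots,1}_{N}).
\]
Let $Y$ be the curve in $\C^*\times\C^3$, with coordinates $(\lambda,r_3,r_9,r_e)$, defined over $\Q(i)$ by
\[
\alpha=\lambda+\lambda^{-1}=ir_nU_n(r_n)\qquad(n=3,9,e).
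\]
The function
\[
\sigma=\sigma_3^{\,k+1}\sigma_9^{\,k}\,\sigma_e
\]
has no zeros or poles on $Y$ away from $\alpha=0$. Let $O_N$ be the set of points of $Y$ at which $\lambda$ is not a root of unity and
\begin{equation}\label{eq:close}
\sigma\lambda^N=1 .
\end{equation}
We will prove the following form of Theorem \ref{thm:1}.

\begin{thm}\label{thm:main}
For every $d\ge1$ there is an even integer $M>0$ with the following property. If $k$ is a positive multiple of $M$, then for all sufficiently large multiples $N$ of $M$, the knot $K(k,N)$ is hyperbolic and has a trace with denominator divisible by $d$.
\end{thm}

The proof has three steps. We show that the holonomy gives a point of $O_N$, that $O_N$ is a single Galois orbit, and that $O_N$ contains points $p$-adically close to the fiber $\alpha=0$.

\begin{lem}\label{lem:holonomy}
For all large even $N$ the knot $K(k,N)$ is hyperbolic, and its holonomy gives a point of $O_N$ whose coordinate $r_n$ is the parameter $r$ of every region with $n$ half twists. The same holds if the first $2k+2$ entries are permuted.
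\end{lem}

\begin{proof}
Let $C$ be an unknotted circle around the two arcs joining consecutive twist regions, and let $L=K(k,0)\cup C$. Cut the complement of $L$ along twice-punctured discs spanning $C$, one between each two consecutive regions. The piece containing a region with $n$ half twists is also obtained by cutting the complement of $P(n)\cup C$ along one such disc.

Up to mirror image, $P(n)\cup C$ is the two-bridge link with fraction $4|n|/(2|n|-1)$. For $n=2$ it is the Whitehead link. For $|n|\ge2$ it is not a torus link, so it is hyperbolic \cite{Men}. By Adams \cite{Adams}, the twice-punctured disc in it is totally geodesic, and gluing such pieces along these discs (the belted sum) gives the complete hyperbolic structure on $S^3-L$. In this structure, regions of equal length lie in isometric pieces and so have the same value of $r^2$. The element $ba$ is a longitude of $C$, so it is parabolic. Since $a$ and $b$ have different fixed points, we have $\alpha^2=4$.

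The knot $K(k,N)$ results from Dehn filling along $C$, with a slope meeting the longitude once. By Thurston's Dehn surgery theorem \cite{Th}, for large $N$ it is hyperbolic, $ba$ represents a closed geodesic whose length tends to $0$, and the holonomies converge to that of $L$ as $N\to\infty$. As
\[
\tr\rho(ba)=2-\alpha^2=-\lambda^2-\lambda^{-2},
\]
we have $|\lambda|\ne1$. In particular $\alpha\neq0$.

Apply Proposition \ref{prop:twist} to each region in turn, beginning with the even one. All regions then have the same $\alpha$. After going once around the ring, the vectors $A$ and $B$ return to themselves up to sign. So the product of the matrices $G_n$ is $\pm I$. Replacing $r_e$ by $-r_e$ fixes $\alpha$ and negates $G_e$, so we may take the product to be $I$.

It remains to compare the parameters $r,\tilde r$ of two regions with the same odd length $n$. Both solve $irU_n(r)=\alpha$, and as $N\to\infty$ we have $\alpha^2\to4$ and $r^2-\tilde r^2\to0$. The polynomial $rU_n(r)$ is odd, so along any convergent subsequence $r$ and $\tilde r$ have the same limit. This limit is a simple root of $irU_n(r)=\pm2$, because $rU_n(r)$ has only real roots and hence only real critical values. Therefore $r=\tilde r$ for large $N$. Taking eigenvalues in the product of the $G_n$ now gives \eqref{eq:close}.
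\end{proof}

\begin{lem}\label{lem:trace}
For large even $N$, the holonomy of $K(k,N)$ has the trace
\[
T=2-\Big(\frac{r_3^2(r_3^2-3)}{r_3^2-1}\Big)^2 .
\]
\end{lem}

\begin{proof}
Passing through two adjacent regions of length $3$ replaces $(A,B)$ by $(A'',B'')=(A,B)G_3^2$. Write $r=r_3$. The lower left entry of $G_3^2$ is $-(\tr G_3)/U_3$, and $\tr G_3=ir(r^2-3)/(r^2-1)$. Since $\alpha/U_3=ir$, we get $\pair A{A''}=r^2(r^2-3)/(r^2-1)$. Thus $T=\tr(P_AP_{A''})$.
\end{proof}

\begin{lem}\label{lem:irreducible}
The curve $Y$ is smooth and irreducible.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:product} over the $\alpha$-line. The map $\lambda+\lambda^{-1}$ has critical values $\pm2$, while those of $irU_n(r)$ lie on the imaginary axis. We separate the latter by their absolute values.

For $n=3$ the absolute value is $2/(3\sqrt3)=0.38\ldots$. For $n=e$ we have $rU_e=\pm r^2(r^2-1)(r^2-3)$, and the absolute values are $0$ and $(14\sqrt7\mp20)/27$. The last two numbers are $0.63\ldots$ and $2.11\ldots$.

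For $n=9$ put $r=2\cos\theta$, so that $|rU_9|=2|\cot\theta\,\sin9\theta|$. The absolute values we need are the maxima of this function on four intervals. The first three lower bounds below are the values at the midpoints.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
$\theta$ & $(20^\circ,40^\circ)$ & $(40^\circ,60^\circ)$ & $(60^\circ,80^\circ)$ & $(80^\circ,90^\circ)$\\ \hline
maximum lies in & $(3.4,\infty)$ & $(1.6,\,2]$ & $(0.72,\,1.2)$ & $(0,\,0.36)$\\ \hline
\end{tabular}
\end{center}
The upper bounds follow from $|\sin9\theta|\le1$, except on $(40^\circ,45^\circ)$, where we use $|\sin9\theta|\le1/\sqrt2$. So the sets of critical values are disjoint.
\end{proof}

Next we describe $\sigma_n$ along the singular fiber. By the symmetry $(\lambda,\sigma_n)\mapsto(\lambda^{-1},\sigma_n^{-1})$, it is enough to look over $\lambda=i$. At a nonzero root $r_0$ of $U_n$ put $\varepsilon=U_{n-1}(r_0)$. The values are as follows.
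\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
$n$ & $3$ & $9$ & $e$ & $e$\\ \hline
$r_0$ & $\pm1$ & $2\cos(j\pi/9)$, \ $1\le j\le8$ & $\pm\sqrt3$ & $\pm1$\\ \hline
$\varepsilon$ & $r_0$ & $(-1)^{j+1}$ & $1$ & $-1$\\ \hline
\end{tabular}
\end{center}

\begin{lem}\label{lem:fiber}
Let $r_0$ be a root of $rU_n(r)$, and work near $\lambda=i$, $r=r_0$.
\begin{enumerate}
\item If $r_0\ne0$, then $\alpha$ is a local coordinate and
\[
\sigma_n=\Big(\frac{\alpha}{2\varepsilon r}\Big)^{\varepsilon}\Big(1+\varepsilon\Big(\frac18-\frac1{4r_0^2}\Big)\alpha^2+O(\alpha^3)\Big).
\]
\item If $r_0=0$ and $n$ is odd, then $\alpha$ is a local coordinate and $\sigma_n\to\pm i$.
\item If $r_0=0$ and $n=e$, then $r$ is a local coordinate, $\alpha$ has a double zero, and $\sigma_n$ has a simple zero.
\end{enumerate}
\end{lem}

\begin{proof}
Parts 2 and 3 follow from \eqref{eq:sigma}, since $U_{n-1}(0)=0$ for odd $n$ and $U_{e-1}(0)=1$. In part 1, formula \eqref{eq:sigma} shows that $\psi=\sigma_n^{-\varepsilon}$ has a simple pole and that
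\[
\psi-\psi^{-1}=-\varepsilon\,\frac{\lambda-\lambda^{-1}}{U_n}=X,\qquad\text{where}\quad X=\frac{2\varepsilon r}{\alpha}\sqrt{1-\alpha^2/4}.
\]
Hence $\psi=X+X^{-1}+O(\alpha^3)$, and the expansion follows.
\end{proof}

\begin{prop}\label{prop:orbit}
For all large even $N$, the set $O_N$ is a single orbit of $\operatorname{Gal}(\overline\Q/\Q(i))$.
\end{prop}

\begin{proof}
Let $Z\subset(\C^*)^2$ be the closure of the image of $Y$ under $(\lambda,\sigma)$. It is irreducible and defined over $\Q(i)$. Let $F\in\Z[i][x^{\pm1},y^{\pm1}]$ be a defining polynomial.

\emph{The map $Y\to Z$ is birational.} The cover $Y\to\C^*$ given by $\lambda$ has $3\cdot9\cdot6$ sheets, and we expand $\sigma$ on each of them near $\lambda=i$. By Lemma \ref{lem:fiber}, the order of vanishing in $\alpha$ is largest on the sheets where all three $\varepsilon$ equal $1$. On those sheets the leading term is
\[
\frac{(\alpha/2)^{2k+2}}{r_9^{\,k}\,r_e},\qquad r_9=2\cos(j\pi/9)\ \text{ with $j$ odd},\quad r_e=\pm\sqrt3 .
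\]
The leading term with $j=1$ and $r_e=\sqrt3$ occurs on no other sheet. If $Y\to Z$ had degree greater than one, every expansion would occur more than once.

\emph{Each $F(x,x^jy^d)$ is irreducible.} By Lemma \ref{lem:fiber}, $\sigma\lambda^{-j}$ has a simple zero at the point $(i,0,0,0)$ of $Y$. So $y^d-\sigma\lambda^{-j}$ is irreducible over $\C(Y)=\C(Z)$, and the preimage of $Z$ under $(x,y)\mapsto(x,x^jy^d)$ is irreducible. This preimage is reduced because the map is unramified.

\emph{$F^*$ is not a unit multiple of $F$.} The curve $Z$ is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$. So otherwise $Z$ would be invariant under complex conjugation, and the norm $\nu\in\C(\lambda)$ of $\sigma$ would have real coefficients. We compute the order of $\nu$ at $\lambda=i$ by summing over the sheets. For odd $n$ the roots $r_0$ and $-r_0$ have opposite $\varepsilon$, so $\sigma_3$ and $\sigma_9$ contribute nothing. The factor $\sigma_e$ contributes
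\[
27\big(\tfrac12+\tfrac12+1+1-1-1\big)=27 .
\]
Thus $\nu$ has a zero at $i$. Since $\nu(\lambda^{-1})=\nu(\lambda)^{-1}$, it has a pole at $-i$. So $\nu$ does not have real coefficients.

By Proposition \ref{prop:lacunary}, for large $N$ the values of $\lambda$ on $O_N$ are conjugate over $\Q(i)$. The map $Y\to Z$ is injective away from a finite set, and each point of that set lies in $O_N$ for at most one $N$. So for large $N$ a point of $O_N$ is determined by its coordinate $\lambda$. As $O_N$ is Galois invariant, and nonempty by Lemma \ref{lem:holonomy}, it is a single orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p^a$ be a prime power dividing $d$, and fix an embedding $\overline\Q\to\C_p$. Put $\vartheta=2\cos(2\pi/9)$. This number is a root of $x^3-3x+1$, so it is an algebraic unit, and it is not a root of unity. Consider the point $y_0=(i,1,\vartheta,-1)$ of $Y$. By Lemma \ref{lem:fiber}, $\alpha$ is a local coordinate at $y_0$. The functions $\sigma_3\sigma_9$ and $\sigma_3\sigma_e$ are regular there, with values $-\vartheta$ and $1$.

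Choose a closed $p$-adic disc $D$ about $y_0$, in the coordinate $\alpha$, on which these functions and the coordinates of $Y$ are convergent power series. Take $D$ so small that
\[
\sup_D|\sigma_3\sigma_9+\vartheta|<1,\qquad \sup_D|\lambda-i|<|p|,\qquad |T|\ge p^a\ \text{ on } D-\{y_0\}.
\]
The last condition can be met because $T$ has a pole at $y_0$. The disc does not depend on $k$ or $N$.

The function $\sigma_3\sigma_e-1$ vanishes at $y_0$. It is not identically zero on $D$, since $Y$ is irreducible and $\sigma_3\sigma_e$ vanishes at $(i,0,0,0)$. Now
\[
\sigma\lambda^N=(\sigma_3\sigma_e)\,(\sigma_3\sigma_9)^k\,\lambda^N .
\]
On $D$, each of $\sigma_3\sigma_9$ and $\lambda$ is within a distance less than $1$ of a constant root of unity. Their $m!$-th powers therefore tend to $1$ uniformly on $D$ as $m\to\infty$. So there is an even integer $M_p$ such that
\[
\sup_D\big|(\sigma\lambda^N-1)-(\sigma_3\sigma_e-1)\big|<\sup_D|\sigma_3\sigma_e-1|
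\]
whenever $M_p$ divides both $k$ and $N$. By Rouch\'e's theorem, $\sigma\lambda^N=1$ at some point $y\in D$.

The value of $\sigma\lambda^N$ at $y_0$ is $(-\vartheta)^ki^N\neq1$. So $y\ne y_0$, and $\sigma\lambda^N$ is not constant on $Y$, which shows that $y$ is algebraic. Since $0<|\lambda(y)-i|<|p|$, the number $\lambda(y)$ is not a root of unity. Thus $y\in O_N$ and $|T(y)|\ge p^a$.

Let $M$ be a positive even common multiple of the $M_p$, and fix a positive multiple $k$ of $M$. For large multiples $N$ of $M$, Lemma \ref{lem:holonomy} and Proposition \ref{prop:orbit} show that each of the points $y$ is Galois conjugate to the point given by the holonomy. So the denominator of the trace in Lemma \ref{lem:trace} is divisible by every prime power dividing $d$.
\end{proof}

Theorem \ref{thm:1} follows by taking $e=6$. The knots are then alternating. Infinitely many of them are distinct, because they contain closed geodesics whose lengths tend to $0$.

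\section{Other pretzel examples}\label{sec:examples}

We now take $k=1$ and $e=-6$. The knots $K_N=K(1,N)$ and $K'_N$ of Theorem \ref{thm:2} differ by exchanging two adjacent twist regions, so they are mutants. By Lemma \ref{lem:holonomy}, both holonomies give points of the same set $O_N$. The order of the regions decides whether the poles of the group law show up in the traces.

Throughout this section $N$ is large and even, and $p\ge5$. We view the holonomy in $\C_p$ by an arbitrary embedding, and let $y\in Y(\C_p)$ be the corresponding point.

\begin{lem}\label{lem:integral}
All traces of $K'_N$ are integral in $\C_p$. All traces of $K_N$ are integral unless $|\alpha|<1$ and the parameters $r_3,r_9,r_e$ are congruent to nonzero roots of $U_3,U_9,U_e$ with $\varepsilon_9=\varepsilon_e=-\varepsilon_3$.
\end{lem}

\begin{proof}
Suppose that $|\alpha|>1$. Then $|r_n|^{|n|}=|\alpha|$, so $|U_n|\ge1$ and $|U_{n-1}|\le|\alpha|$. By \eqref{eq:sigma} we get $|\sigma_n^{\pm1}|\le|\alpha|$, and hence $|\sigma^{\pm1}|\le|\alpha|^4$. But one of $\lambda^{\pm N}$ has absolute value $|\alpha|^N$, which contradicts \eqref{eq:close} when $N>4$. So $\alpha$ and the $r_n$ are integral, and $\lambda$ is a unit.

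By Proposition \ref{prop:twist} and \S\ref{sec:conic}, all pairings between vectors of arcs are integral provided that $\alpha G$ is integral for every product $G$ of the matrices of consecutive regions. In that case all traces are integral. If $|\alpha|=1$, then every $U_n(r_n)$ is a unit, and the condition holds.

Now let $|\alpha|<1$. After replacing $\lambda$ by $\lambda^{-1}$ if necessary, $\lambda\equiv i$. As $\lambda-\lambda^{-1}$ is a unit, a matrix $sI+tJ$ is integral if its two eigenvalues are. Since $p\geq5$, the distinct roots of $rU_n(r)$ are incongruent, so $r_n$ is congruent to exactly one root $r_0$. Formula \eqref{eq:sigma} gives $|\sigma_n|=|\alpha|^{\varepsilon_n}$, where
\[
\varepsilon_n=\begin{cases}U_{n-1}(r_0)=\pm1& r_0\ne0,\\ 0& r_0=0,\ n\text{ odd},\\ 1/2& r_0=0,\ n=e.\end{cases}
\]
The regions of length $1$ have exponent $0$. So all traces are integral if every sum of exponents over consecutive regions lies in $[-1,1]$.

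Equation \eqref{eq:close} gives $2\varepsilon_3+\varepsilon_9+\varepsilon_e=0$. This forces $\varepsilon_e=\pm1$ and leaves two cases.
\begin{center}
\begin{tabular}{|c||c|c|}\hline
case & exponents in $K_N$ & exponents in $K'_N$\\ \hline\hline
$\varepsilon_3=0$, \ $\varepsilon_9=-\varepsilon_e$ & $\pm(0,0,1,-1)$ & $\pm(0,1,0,-1)$\\ \hline
$\varepsilon_9=\varepsilon_e=-\varepsilon_3$ & $\pm(1,1,-1,-1)$ & $\pm(1,-1,1,-1)$\\ \hline
\end{tabular}
\end{center}
Only the lower left entry has a consecutive sum outside $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The statement about $K'_N$ follows from Lemma \ref{lem:integral}. Let $p\notin\{2,3,37,59\}$, and suppose that $y$ is in the exceptional case of that lemma, with $\lambda\equiv i$. By \eqref{eq:sigma}, we have $\sigma_n\alpha^{-\varepsilon_n}\equiv(2\varepsilon_nr_n)^{-\varepsilon_n}$. Since $r_3^2\equiv1$, equation \eqref{eq:close} gives
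\[
(r_9r_e)^{\varepsilon_3}\,i^N\equiv1,\qquad\text{and so}\qquad r_9^2r_e^2\equiv1 .
\]
Now $r_e^2$ is congruent to $1$ or $3$, and
\[
U_9(r)=(r^2-1)\,g(r^2),\qquad g(R)=R^3-6R^2+9R-1 .
\]
The numbers $3-1=2$, $g(1)=3$ and $27g(1/3)=37$ are units. Hence $r_9^2\equiv r_e^2\equiv1$. This gives $\varepsilon_e=\varepsilon_9=-1$ and $\varepsilon_3=1$, so $y$ is congruent to the point
\[
y_1=(i,\,1,\,-1,\,-i^N).
\]

By Hensel's lemma, the points of $Y$ congruent to $y_1$ form the open disc $|\alpha|<1$. On it $\lambda$, the $r_n$ and $\sigma$ are power series in $\alpha$ with coefficients in $\Z_p[i]$. Write $r_n=r_n(y_1)\exp(t_n)$ as a formal power series. Inverting $-i\alpha=r_nU_n(r_n)$ gives the following expansions, up to terms of third order.
\begin{center}
\begin{tabular}{|c||c|c|}\hline
$n$ & $r_nU_n(r_n)$ & $t_n$\\ \hline\hline
$3$ & $2t_n+4t_n^2$ & $-i\alpha/2+\alpha^2/2$\\ \hline
$9$ & $-6t_n-12t_n^2$ & $i\alpha/6+\alpha^2/18$\\ \hline
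$-6$ & $4t_n+8t_n^2$ & $-i\alpha/4+\alpha^2/8$\\ \hline
\end{tabular}
\end{center}
Also $\log(\lambda/i)=-i\alpha/2+O(\alpha^3)$. When we multiply the expansions of Lemma \ref{lem:fiber}, their explicit $\alpha^2$ terms cancel, because every $r_0^2$ equals $1$ and the exponents sum to zero. Thus
\begin{align*}
\log(\sigma\lambda^N)&=-2t_3+t_9+t_e-\tfrac{iN}{2}\alpha+O(\alpha^3)\\
&=c_1\alpha-\tfrac{59}{72}\alpha^2+O(\alpha^3),\qquad c_1=-\tfrac{i}{12}(6N-11).
\end{align*}
It follows that
\[
\frac{\sigma\lambda^N-1}{\alpha}=c_1+\Big(\frac{c_1^2}{2}-\frac{59}{72}\Big)\alpha+\cdots,
\]
a power series with integral coefficients.

If $p$ does not divide $6N-11$, this series has no zero in the disc. The exceptional case of Lemma \ref{lem:integral} then occurs for no embedding, and $p\notin\D(K_N)$.

If $p$ divides $6N-11$, then $0<|c_1|\le|p|$ and the coefficient of $\alpha$ is a unit. So the series has exactly one zero in the disc, and there $|\alpha|=|c_1|$. At this zero $0<|\lambda-i|\le|p|<|p|^{1/(p-1)}$, so $\lambda$ is not a root of unity and we have a point of $O_N$. Since $r_3\equiv1$, we have $|T|>1$ at this point. By Proposition \ref{prop:orbit} and Lemma \ref{lem:trace}, $p\in\D(K_N)$.
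\end{proof}

Finally, let $S$ be a nonempty finite set of primes disjoint from $\{2,3,37,59\}$. For every $a\ge1$ the number $\prod_{p\in S}p^{2a}$ is congruent to $1$ modulo $12$, so it equals $6N-11$ for an even integer $N$. Hence there are infinitely many hyperbolic knots $K$ with
\[
\D(K)\setminus\{2,3,37,59\}=S .
\]
The knots $K'_N$ realize the empty set.

\begin{thebibliography}{99}

\bibitem{Adams} C. Adams, Thrice-punctured spheres in hyperbolic 3-manifolds, \emph{Trans. Amer. Math. Soc.} 287 (1985), 645--656.

\bibitem{Bass} H. Bass, Finitely generated subgroups of $GL_2$, in \emph{The Smith Conjecture}, Academic Press, 1984, 127--136.

\bibitem{CD} E. Chesebro and J. DeBlois, Algebraic invariants, mutation, and commensurability of link complements, \emph{Pacific J. Math.} 267 (2014), 341--398.

\bibitem{CS} M. Culler and P. Shalen, Varieties of group representations and splittings of 3-manifolds, \emph{Ann. of Math.} 117 (1983), 109--146.

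\bibitem{GJ} S. Garoufalidis and B. Jeon, On the trace fields of hyperbolic Dehn fillings, arXiv preprint, 2021.

\bibitem{HS} J. Hoste and P. Shanahan, Trace fields of twist knots, \emph{J. Knot Theory Ramifications} 10 (2001), 625--639.

\bibitem{JK} K. Jo and H. Kim, Symplectic quandles and parabolic representations of 2-bridge knots and links, \emph{Internat. J. Math.} 31 (2020).

\bibitem{Landes} E. Landes, Identifying the canonical component for the Whitehead link, \emph{Math. Res. Lett.} 18 (2011), 715--731.

\bibitem{Lj} W. Ljunggren, On the irreducibility of certain trinomials and quadrinomials, \emph{Math. Scand.} 8 (1960), 65--70.

\bibitem{MR} C. Maclachlan and A. Reid, \emph{The Arithmetic of Hyperbolic 3-Manifolds}, Springer, 2003.

\bibitem{Men} W. Menasco, Closed incompressible surfaces in alternating knot and link complements, \emph{Topology} 23 (1984), 37--44.

\bibitem{PT} K. Petersen and A. Tran, Character varieties of double twist links, \emph{Algebr. Geom. Topol.} 15 (2015), 3569--3598.

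\bibitem{RR} A. Reid and N. Rouse, Infinitely many knots with non-integral trace, arXiv preprint, 2020.

\bibitem{Sch} A. Schinzel, Reducibility of lacunary polynomials I, \emph{Acta Arith.} 16 (1969), 123--159.

\bibitem{Th} W. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
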